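\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\bs}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Harmonic Maps with Prescribed Singularities]
{Harmonic Barriers and the Dirichlet Problem for\\
Harmonic Maps with Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weinstein's existence and uniqueness theorem for
harmonic maps from a bounded domain with prescribed boundary values and
prescribed singularities. The harmonic functions which define the
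singularities are used as barriers, so that the theorem follows from the
regular Dirichlet problem and the maximum principle. No approximately
harmonic model map is constructed, no energy is estimated, and no subsequence
is extracted. The target may be any Hadamard manifold.
\end{abstract}

\maketitle

\section{Introduction}

A stationary, axially symmetric configuration of rotating black holes is
described by a harmonic map which blows up along the axis. The target is the
real hyperbolic plane in vacuum, and the complex hyperbolic plane in the
presence of charge; see~\cite{w90,w20}. With this application in view,
G.~Weinstein solved in~\cite{w95} the Dirichlet problem for harmonic maps with
prescribed singularities into the real, complex and quaternionic hyperbolic
spaces. Our purpose is to give a simpler proof of his theorem.

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded domain with boundary of
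class $C^{2,\alpha}$, $0<\alpha<1$, and $(M,g)$ is a Hadamard manifold: it is
complete, simply connected, and of non-positive sectional curvature. All the
targets of~\cite{w95} are of this kind. A smooth map $\vp$ into $M$ is
\emph{harmonic} when its tension vanishes, which in local coordinates reads
\[
  \Delta\vp^a+\sum_{k=1}^n\Gamma^a_{bc}(\vp)\,\D_k\vp^b\,\D_k\vp^c=0 .
\]
Without singularities, the Dirichlet problem for this system is classical,
owing to work of R.~Hamilton~\cite{hamilton}, of S.~Hildebrandt, H.~Kaul and
K.-O.~Widman~\cite{hkw}, and of R.~Schoen and K.~Uhlenbeck~\cite{su}.

The singular set is a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_N$ of disjoint
closed smooth submanifolds of $\Omega$, possibly with boundary, of co-dimension
at least $2$. The behavior at $\Sigma_i$ is prescribed by a
\emph{$\Sigma_i$-singular map} $\vp_i=\gamma_i\circ u_i$, where $\gamma_i$ is a
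unit speed geodesic and $u_i$ is a harmonic function tending to $+\infty$ at
$\Sigma_i$. Precise definitions are in Section~\ref{prelim}. We shall prove:

\begin{thm}\label{main}
Suppose given $\psi\in C^{2,\alpha}(\D\Omega;M)$ and, for each
$i=1,\dots,N$, a $\Sigma_i$-singular map $\vp_i$ into a geodesic $\gamma_i$.
Then exactly one harmonic map
$\vp\in C^\infty(\Omega\bs\Sigma;M)\cap C^{2,\alpha}(\Ob\bs\Sigma;M)$ equals
$\psi$ on $\D\Omega$ and is asymptotic to $\vp_i$ near $\Sigma_i$ for every $i$.
\end{thm}

This contains Theorem~1 of~\cite{w95}, which is proved there by minimizing a
renormalized energy in explicit horospherical coordinates. The closest earlier
work, and the simplest proof known to us, is Weinstein's later exhaustion
argument. It is presented in~\cite[\S2]{w20}, goes back to~\cite{w96}, and
remains in use, for instance in~\cite{hkwx}. One first builds a model map with
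bounded tension and solves regular Dirichlet problems with the model as boundary
data. An inequality for $\Delta\sqrt{1+\dist^2}$ in terms of the tension,
together with a supersolution of a Poisson equation, bounds the distance to the
model. Local energy estimates, the Bochner formula and elliptic bootstrapping
then yield a convergent subsequence. This step can be shortened, and its
restrictions on the target removed, by quoting a compactness theorem such
as~\cite[Proposition~22]{rs}. Uniqueness is obtained separately, from the
logarithmic cut-off argument of~\cite[Lemma~8]{w95}.

We keep the exhaustion and replace all the other steps by two observations. Let
$u=\sum u_i$, normalized to be non-negative, and let $h_t$ solve the regular
problem on $\{u<t\}$ with data $\psi$ on $\D\Omega$ and $\vp_i$ near
$\Sigma_i$. First, there is no need to glue the $\vp_i$ into a model. Each of
them is already harmonic on the whole of $\{u<t\}$, and the maximum principle
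gives
\[
  \dist(h_t,\vp_i)\leq C+\sum_{j\ne i}u_j ,
\]
where the right-hand side is bounded near $\Sigma_i$. Second, a bound $K$ for
the distance between two solutions on $\{u=t\}$ improves to $Ku/t$ inside. This
one inequality shows both that the family $h_t$ is Cauchy and that the singular
problem has at most one solution.

The tools are not new. The subharmonicity of the distance between harmonic maps
is due to R.~Schoen and S.-T.~Yau~\cite{sy}. Discarding an exceptional set by
means of a small multiple of a harmonic function which is infinite there is the
classical Phragm\'en--Lindel\"of device. Our way of recognizing that a uniform
limit is harmonic, by solving a Dirichlet problem once more, appears for example
in the proof of~\cite[Proposition~22]{rs}. What we contribute is the choice of
barriers, and the resulting proof. The only regularity theory we need is
contained in the solution of the regular Dirichlet problem, Theorem~A below,
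which involves no singularities. No result of~\cite{w95,w96,w20} is used.

Section~\ref{prelim} contains the definitions, the maximum principle and the
construction of $h_t$. Section~\ref{single} settles the case $N=1$, for which
the second observation suffices; uniqueness and convergence are proved there
for every $N$. Section~\ref{multiple} supplies the barrier needed when $N\geq2$.

\section{Preliminaries}\label{prelim}

The following notions come from~\cite{w95}. H\"older regularity on
$\Ob\bs\Sigma$ is understood locally.

\begin{defn}\label{singular}
A harmonic map
$\vp_i\in C^\infty(\Omega\bs\Sigma_i;M)\cap C^{2,\alpha}(\Ob\bs\Sigma_i;M)$ is
\emph{$\Sigma_i$-singular into} the unit speed geodesic $\gamma_i\colon\R\to M$
if it takes its values in $\gamma_i(\R)$, and $\vp_i(x)\to\gamma_i(+\infty)$ as
$x\to\Sigma_i$.
\end{defn}

\begin{defn}
A map $\vp\colon\Omega\bs\Sigma\to M$ is \emph{asymptotic to $\vp_i$ near
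$\Sigma_i$} if $\dist(\vp,\vp_i)$ is bounded on $U\bs\Sigma$ for some
neighborhood $U$ of $\Sigma_i$.
\end{defn}

In~\cite{w95} a lower bound on $|d\vp_i|$ near $\Sigma_i$ is also imposed; we
shall not need it. The sets $\Sigma_i$ are compact, since the continuity of
$\vp_i$ at $\D\Omega$ prevents $\Sigma_i$ from accumulating there.

We quote the solution of the regular Dirichlet problem in the following form.
For $C^{2,\alpha}$ data see~\cite{hamilton,hkw,su}, and for continuous data
see~\cite{acm,bh}.

\begin{thmA}
Let $D\subset\R^n$ be a bounded open set with boundary of class $C^{2,\alpha}$.
Every continuous map $f\colon\D D\to M$ extends to a map in
$C^\infty(D;M)\cap C(\overline D;M)$ which is harmonic in $D$. If $f$ is of
class $C^{2,\alpha}$, it has such an extension in $C^{2,\alpha}(\overline D;M)$.
\end{thmA}

We say that a map or a function is \emph{harmonic on $\overline D$} if it is
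continuous on $\overline D$, and smooth and harmonic in $D$.

\begin{lemma}\label{max}
Let $D\subset\R^n$ be bounded and open, and let the maps $h,h'$ and the function
$w\geq0$ be harmonic on $\overline D$. If $\dist(h,h')\leq w$ on $\D D$, then
$\dist(h,h')\leq w$ on $\overline D$.
\end{lemma}

\begin{proof}
Put $\rho=\dist(h,h')$ and $G=\{x\in D:\rho(x)>w(x)\}$. The distance function of
a Hadamard manifold is convex on $M\times M$ and smooth off the diagonal. The
map $H=(h,h')$ is harmonic into $M\times M$, and avoids the diagonal on $G$.
Hence, by the chain rule,
\[
  \Delta\rho=\sum_{k=1}^n(\nabla^2\dist)(\D_kH,\D_kH)\geq0\qquad\text{in }G.
\]
So $\rho-w$ is subharmonic in $G$ and non-positive on $\D G$. By the maximum
principle it is non-positive in $G$, which means that $G$ is empty.
\end{proof}

We now set up the exhaustion. Since $\gamma_i$ is a totally geodesic isometric
embedding, Definition~\ref{singular} gives $\vp_i=\gamma_i\circ u_i$, where
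$u_i$ is continuous on $\Ob\bs\Sigma_i$, harmonic in $\Omega\bs\Sigma_i$, and
tends to $+\infty$ at $\Sigma_i$. In particular $u_i$ is bounded below. Fix a
point $o\in M$. Then
\[
  \dist(o,\vp_i)\leq\dist(o,\gamma_i(0))+|u_i|\leq u_i+\text{const}.
\]
A shift of the parameter along $\gamma_i$ adds a constant to $u_i$, so we may
arrange that
\begin{equation}\label{growth}
  0\leq\dist(o,\vp_i)\leq u_i\qquad\text{on }\Ob\bs\Sigma_i .
\end{equation}

Set $u=u_1+\dots+u_N$, and choose open neighborhoods $U_i$ of the $\Sigma_i$
whose closures are disjoint and contained in $\Omega$. Let $\T$ be the set of
those regular values of $u$ in $\Omega\bs\Sigma$ which exceed the maximum of $u$
on the compact set $\Ob\bs\bigcup U_i$. By Sard's theorem, $\T$ is an unbounded
subset of $(0,\infty)$. For $t\in\T$, define
\[
  \Omega_t=\{x\in\Omega\bs\Sigma:u(x)<t\},\qquad
  S_t=\{x\in\Omega\bs\Sigma:u(x)=t\}.
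\]
Because $u\to+\infty$ at $\Sigma$, the set $S_t$ is a compact smooth
hypersurface contained in $\bigcup U_i$, and $\D\Omega_t$ is the disjoint union
of $\D\Omega$ and $S_t$. The sets $\Ob_t$ increase with $t$, avoid $\Sigma$, and
eventually contain any given compact subset of $\Ob\bs\Sigma$. Theorem~A
provides a map $h_t$, harmonic on $\Ob_t$, such that
\begin{equation}\label{data}
  h_t=\psi\ \text{ on }\D\Omega,\qquad
  h_t=\vp_i\ \text{ on }S_t\cap U_i,\quad 1\leq i\leq N.
\end{equation}

\begin{lemma}\label{decay}
Let $t\in\T$ and $K\geq0$. If two maps $h,h'$, harmonic on $\Ob_t$, agree on
$\D\Omega$ and satisfy $\dist(h,h')\leq K$ on $S_t$, then
$\dist(h,h')\leq Ku/t$ on $\Ob_t$.
\end{lemma}

\begin{proof}
Take $w=Ku/t$ in Lemma~\ref{max}.
\end{proof}

\section{The Case $N=1$}\label{single}

With a single singularity, the distance to $\vp_1$ is controlled by its boundary
values.

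\begin{prop}\label{prop:single}
Theorem~\ref{main} holds for $N=1$.
\end{prop}

\begin{proof}
Consider uniqueness first; here $N$ may be arbitrary. If $\vp$ and $\vp'$ are
two solutions, then $\dist(\vp,\vp')$ is continuous on $\Ob\bs\Sigma$ and
bounded near each $\Sigma_i$, so it is bounded by some constant $K$. By
Lemma~\ref{decay}, $\dist(\vp,\vp')\leq Ku/t$ on $\Ob_t$ for every $t\in\T$.
Letting $t\to\infty$ at a fixed point, we find $\vp=\vp'$.

Now let $N=1$. Since $h_t=\vp_1$ on $S_t$, Lemma~\ref{max} with constant $w$
gives
\[
  \dist(h_t,\vp_1)\leq\max_{\D\Omega}\dist(\psi,\vp_1)\qquad\text{on }\Ob_t .
\]
Existence is therefore a consequence of the next lemma.
\end{proof}

\begin{lemma}\label{limit}
Let $N\geq1$, and suppose there is a constant $K$ such that
\begin{equation}\label{bound}
  \dist(h_t,\vp_i)\leq K\quad\text{on }\Ob_t\cap U_i,
  \qquad\text{for all }t\in\T,\ 1\leq i\leq N.
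\end{equation}
Then, as $t\to\infty$ in $\T$, the maps $h_t$ converge uniformly on compact
subsets of $\Ob\bs\Sigma$ to a map $\vp$ with the properties stated in
Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $s>t$ belong to $\T$. On $S_t\cap U_i$ we have $h_t=\vp_i$, and hence
$\dist(h_s,h_t)\leq K$ by~\eqref{bound}. Lemma~\ref{decay} gives
\begin{equation}\label{cauchy}
  \dist(h_s,h_t)\leq Ku/t\qquad\text{on }\Ob_t .
\end{equation}
As $M$ is complete, the $h_t$ converge uniformly on compact subsets of
$\Ob\bs\Sigma$ to a continuous map $\vp$. By~\eqref{data} and~\eqref{bound},
$\vp=\psi$ on $\D\Omega$ and $\dist(\vp,\vp_i)\leq K$ on $U_i\bs\Sigma_i$.

To see that $\vp$ is harmonic, fix $t\in\T$, and let $h$ be the harmonic
extension of $\vp|\D\Omega_t$ given by Theorem~A. By Lemma~\ref{max},
\[
  \max_{\Ob_t}\dist(h,h_s)\leq\max_{\D\Omega_t}\dist(\vp,h_s)\longrightarrow0
  \qquad\text{as }s\to\infty,
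\]
so $\vp=h$ on $\Ob_t$. Since $t$ is arbitrary, $\vp$ is smooth and harmonic
throughout $\Omega\bs\Sigma$. It follows that $\vp|\D\Omega_t$ is of class
$C^{2,\alpha}$, and so has a harmonic extension in $C^{2,\alpha}(\Ob_t;M)$ by
the second part of Theorem~A. This extension is $\vp$, by Lemma~\ref{max} with
$w=0$. Thus $\vp\in C^{2,\alpha}(\Ob\bs\Sigma;M)$.
\end{proof}

\section{The Case $N\geq2$}\label{multiple}

With several singularities, $\dist(h_t,\vp_i)$ becomes large near the other sets
$\Sigma_j$, but it exceeds $u_j$ there by at most a constant. This is all that is
needed to complete the proof.

\begin{prop}\label{prop:multiple}
Theorem~\ref{main} holds for $N\geq2$.
\end{prop}

\begin{proof}
Uniqueness was proved in Section~\ref{single}, so by Lemma~\ref{limit} we only
have to verify~\eqref{bound}. For $j\ne i$, the compact set $\overline U_j$ does
not meet $\Sigma_i$. We can therefore choose a constant $C$ such that, for all
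$i$ and all $j\ne i$,
\[
  \dist(\psi,\vp_i)\leq C\ \text{ on }\D\Omega,\qquad
  u_i\leq C\ \text{ on }U_j .
\]
We claim that, for every $t\in\T$ and every $i$,
\begin{equation}\label{barrier}
  \dist(h_t,\vp_i)\leq C+\sum_{j\ne i}u_j\qquad\text{on }\Ob_t .
\end{equation}
The maps $h_t$ and $\vp_i$, and the non-negative function on the right, are all
harmonic on $\Ob_t$. By Lemma~\ref{max}, it is enough to check~\eqref{barrier}
on $\D\Omega_t$. The left-hand side is at most $C$ on $\D\Omega$, and vanishes
on $S_t\cap U_i$. On $S_t\cap U_j$ with $j\ne i$, the triangle inequality
and~\eqref{growth} give
\[
  \dist(h_t,\vp_i)=\dist(\vp_j,\vp_i)\leq u_j+u_i\leq u_j+C .
\]
This proves~\eqref{barrier}. On $U_i$ its right-hand side is at most $NC$,
so~\eqref{bound} holds with $K=NC$.
\end{proof}

\begin{remark}
The last proof also covers $N=1$, the sum in~\eqref{barrier} being empty.
Passing to the limit in~\eqref{barrier} and~\eqref{cauchy} yields the explicit
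estimates
\[
  \dist(\vp,\vp_i)\leq C+\sum_{j\ne i}u_j\ \text{ on }\Ob\bs\Sigma,
  \qquad
  \dist(\vp,h_t)\leq NCu/t\ \text{ on }\Ob_t .
\]
The geodesics $\gamma_i$ served only to obtain~\eqref{growth}, and the
smoothness and co-dimension of $\Sigma$ played no part. Hence
Theorem~\ref{main} remains true for any disjoint compact sets
$\Sigma_i\subset\Omega$ and any harmonic maps $\vp_i$
satisfying~\eqref{growth} with harmonic functions $u_i$ which tend to $+\infty$
at $\Sigma_i$, provided $\vp_i$ and $u_i$ are continuous up to $\D\Omega$.
\end{remark}

\end{document}
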